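# The Dvoretzky–Kiefer–Wolfowitz–Massart inequality for two samples, and Serfling's finite-population problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Wei and Dudley that the two-sample Kolmogorov–Smirnov statistic obeys Massart's bound $2e^{-2t^2}$ for all pairs of sample sizes $m\le n$, with exactly 460 exceptions. This implies the two-sided conjectures of Greene and Wellner. We also prove Hoeffding's inequality for sampling without replacement with the exact finite-population correction, answering a 1974 question of Serfling.

## 1. Known and new results

Let $F_m,G_n$ be the empirical distribution functions of two independent samples from one continuous law. Put $N=m+n$, $D^+=\sup(F_m-G_n)$ and $D=\sup|F_m-G_n|$. For $d>0$ write $t=d\sqrt{mn/N}$. The two-sample analogue of Massart's inequality [6] is
$$\mathbb P(D\ge d)\le 2e^{-2t^2}\quad\text{for all }d>0.\tag{1}$$

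Wei and Dudley [9, Theorem 1 and Fact 2 of the arXiv version] established the following, partly by computation.

- For $m=n$, (1) holds if and only if $n\ge458$.
- For $m<n\le200$, (1) holds if and only if $n\ge4$.

They also checked $n=2m\le600$. They conjectured that there are no further exceptions, and noted that they had no theoretical proof for $m\ne n$. For general sizes, Gazin, Blanchard and Roquain [2] obtain the right exponent with a prefactor that grows linearly in $t$.

For $m=n$, Greene and Wellner [3] give Dümbgen's bound
$$\mathbb P(D^+\ge d)\le e^{-2t^2N/(N+1)}.\tag{2}$$
They conjectured $\mathbb P(D\ge d)\le2e^{-2t^2(N-1)/N}$ for all $m,n$, and a corresponding inequality for finite populations.

**Theorem 1.** *Let $m\ne n$ and $\max(m,n)\ge201$. Then $\mathbb P(D^+\ge d)\le e^{-2t^2}$ whenever $e^{-2t^2}\le1/2$, and (1) holds. Together with the results quoted from [9], this proves the Wei–Dudley conjecture: for $m\le n$, (1) fails exactly when $m=n\le457$ or $m<n\le3$.*

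**Corollary 2.** *For all $m,n$ and $d>0$, $\mathbb P(D\ge d)\le2e^{-2t^2N/(N+1)}$. If $F_m$ instead comes from a sample of size $m<N$, drawn without replacement from a population of size $N$ with distribution function $F$, then*
$$\mathbb P\big(\sqrt m\,\sup|F_m-F|\ge\lambda\big)\le2\exp\Big(-2\lambda^2\,\frac{N-1}{N-m}\Big).$$

These are the two-sided conjectures of [3]. We do not settle their one-sided versions with constant 1 outside the range of Theorem 1.

For the mean of such a sample, Serfling [8] proved Hoeffding's bound with the variance multiplied by $1-(m-1)/N$. He asked whether the exact correction $(N-m)/(N-1)$ is admissible; see [3]. For weighted sums, Barber [1] proved (3) below with $1+O(N^{-1}\log N)$ in place of $N/(N-1)$, and asked whether this inflation is needed. Lee and Kim [5] sharpened her factor by reducing to two-valued weights and applying the classical sampling martingale.

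**Theorem 3.** *Let $N\ge2$, let $Z_1,\dots,Z_N\in[0,1]$ be exchangeable, and let $u\in\mathbb R^N$ have sum zero. Then*
$$\log\mathbb E\,e^{\sum u_iZ_i}\le\frac N{N-1}\cdot\frac{\|u\|_2^2}8.\tag{3}$$
*The constant is optimal for even $N$. In particular, a sample without replacement from a population in $[0,1]$ with mean $\mu$ satisfies*
$$\mathbb P\big(\sqrt m(\bar Z_m-\mu)\ge\lambda\big)\le\exp\Big(-2\lambda^2\,\frac{N-1}{N-m}\Big)\qquad(\lambda>0).$$

**Method.** Like Kim [4], we work on a slice and, for Theorem 3, use swaps. Given the pooled data, a two-sample statistic is a function on a slice $\{w\in\{0,1\}^N:\sum w_i=K\}$. An explicit exponential tail can then be deduced from the effect of one local move on the slice.

Kim does this with Bobkov's inequality, which uses the worst-case swap gradient and loses a constant in the exponent. We keep the one-move relation exact. The move is a swap for Theorem 3, and deletion of the last coordinate for Theorem 1. Reverse martingales were used for the one-sample inequality by Reeve [7].

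## 2. Proof of Theorem 3

Put $\gamma=N/(N-1)$, and let $w$ be uniform on the slice with $K$ ones, where $0<K<N$.

**Lemma 4.** *Let $X=w_1+\dots+w_m$, $n=N-m$ and $V=mn/(4(N-1))$. Then $\log\mathbb Ee^{\lambda(X-\mathbb EX)}\le V\lambda^2/2$ for all real $\lambda$.*

*Proof.* Assume $m,n\ge1$. Replacing $w$ by $1-w$, we may take $\lambda\ge0$. Tilt the law by $e^{\lambda X}$ and put
$$x=\mathbb E_\lambda X/m,\quad y=(K-\mathbb E_\lambda X)/n,\quad v=\operatorname{Var}_\lambda X,\quad z=x-y.$$
Then $z=\frac N{mn}(\mathbb E_\lambda X-\mathbb EX)$ and $z'=Nv/(mn)$. It suffices to prove $z\le\gamma\lambda/4$.

Suppose first that $N\le5$. If $X$ takes two values, then $v\le1/4\le V$. Otherwise its tilted weights are proportional to $(e^{-s},A,e^s)$, where $(A,V)=(4,1/3)$ or $(2\sqrt3,3/8)$. With $C=2\cosh s\ge2$,
$$v=\frac{4+AC}{(A+C)^2}\le\frac2{A+2}\le V.$$
In either case $z'\le\gamma/4$.

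Now let $N\ge6$. Exactly $X(n-K+X)$ swaps lower $X$, and $(m-X)(K-X)$ swaps raise it. Reversibility of swaps gives the classical identity
$$mnx(1-y)+v=e^\lambda\big(mny(1-x)+v\big).$$
Equivalently,
$$\tanh\frac\lambda2=\frac z{z^2+s+2v/(mn)},\qquad s:=x(1-x)+y(1-y)\le\frac{1-z^2}2.\tag{4}$$

We claim that $v\le V$ implies $z\le\gamma\lambda/4$.

If $z^2\le4-3\gamma$, then (4) gives $\lambda\ge2\operatorname{artanh}\frac{2z}{\gamma+z^2}\ge4z/\gamma$. Indeed, the derivative of the middle expression is $4(\gamma-z^2)/((\gamma+z^2)^2-4z^2)$, which is at least $4/\gamma$ in this range.

Otherwise $z^2>2/5$. By Newton's inequalities, the tilted coordinates are pairwise negatively correlated. Hence $v\le mx(1-x)$ and $v\le ny(1-y)$, so $v/(mn)\le s/N$. With $\rho=(N-2)/(N+2)\ge1/2$, (4) gives
$$\frac\lambda2\ge\operatorname{artanh}z+\operatorname{artanh}(\rho z)\ge z\Big(1+\rho+\frac{3z^2}8+\frac{z^4}5\Big)\ge\frac{2z}\gamma .$$
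The last step uses $2/\gamma-1-\rho=\frac{2(N-2)}{N(N+2)}\le\frac16$. This proves the claim.

Thus $z-\gamma\lambda/4$ has positive derivative wherever it is positive. If it were ever positive it would stay positive, contradicting $z\le1$. ∎

Lemma 4 is (3) for $Z=w$ and two-valued $u$. The reduction to two values is due to [5]; here is a short proof.

Maximize $\mathbb Ee^{\langle u,w\rangle}$ subject to $\sum u_i=0$ and fixed $\|u\|_2$. Suppose that a maximizer has three distinct coordinates $u_1,u_2,u_3$, the roots of a monic cubic $P$. Replace them by the roots of $P-\tau$, for small $\tau$. This preserves both constraints.

The objective is a constant plus $\sum_{i\le3}g(u_i)$, where $g(u)=Be^u+Ce^{-u}$ and $B,C\ge0$ are not both zero. Its second derivative in $\tau$ is the divided difference
$$\frac1{2\pi i}\oint\frac{g'}{(P-\tau)^2}=\frac{g^{(6)}(\zeta)}{5!}>0$$
for some real $\zeta$. This contradicts maximality.

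For general $Z$, condition on its multiset of values. The left side of (3) is convex in those values, so it is largest when they lie in $\{0,1\}$. This proves (3). For $K=N/2$ its two sides agree to second order at $u=0$, which gives optimality. The tail bound follows by Chernoff's method. ∎

## 3. Setup for Theorem 1

Reversing the order of the observations shows that $\sup(F_m-G_n)$ and $\sup(G_n-F_m)$ have the same law. So the one-sided bound implies (1), and we may assume
$$m<n,\qquad n\ge201,\qquad d\le1,\qquad t^2\ge\tfrac12\log2.$$
Put
$$p=\frac mN,\quad q=\frac nN,\quad\varepsilon=q-p,\quad c=\frac nm,$$
$$k=md,\quad b=nd,\quad a=qk=pb,\quad r=b-k.$$
Then $t^2=kb/N=a^2/(np)$ and $r=\varepsilon a/(pq)$. Consequently
$$a\ge8.34\sqrt p,\qquad r\ge\frac{8.34\,\varepsilon}{q\sqrt p}.\tag{5}$$

The labels of the ordered pooled sample are uniform on the slice. View them as a lattice path from $(0,0)$ to $(m,n)$. Put $S(x,y)=qx-py$ and $y_x=c(x-k)$. Then $D^+\ge d$ exactly when the path meets $\{S\ge a\}=\{y\le y_x\}$. Let $\pi_x$ be the probability that the path meets this set and that its last visit is at $(x,\lfloor y_x\rfloor)$. Thus $\mathbb P(D^+\ge d)=\sum\pi_x$.

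Run backwards, the path moves from $(x,y)$ to $(x-1,y)$ with probability $x/(x+y)$, and otherwise to $(x,y-1)$. Suppose $h\ge0$ satisfies
$$xh(x-1,y)+yh(x,y-1)\le(x+y)h(x,y)\tag{6}$$
at lattice points with $x\ge k$ and $y>y_x$. Stop the backward path when $y\le y_x$ or $x<k$. Optional stopping gives
$$\sum_x\pi_x\,h(x,\lfloor y_x\rfloor)\le h(m,n).\tag{7}$$

We will use the function $s(A)=\log\frac{\sinh(A/2)}{A/2}$, which is convex and increasing on $[0,\infty)$. Since $s'(A)=\sum_{i\ge1}\frac{2A}{A^2+4\pi^2i^2}\ge\frac A{12}-\frac{A^3}{720}$,
$$s(A_1)-s(A_2)\ge\frac{A_1^2-A_2^2}{24}\Big(1-\frac{A_1^2+A_2^2}{120}\Big)\qquad(A_1\ge A_2\ge0).\tag{8}$$

## 4. The case $r\ge6.5$

Put $g_1=(1+p)/3$, $g_2=(1+q)/3$, $v_1=qg_1$ and $v_2=pg_2$. Then $g_1+g_2=1$ and
$$\omega:=g_2-g_1=v_1-v_2=\frac\varepsilon3,\qquad G:=g_1g_2=\frac{1-\omega^2}4,\qquad v_1+v_2=\frac{3-\varepsilon^2}6 .$$
Define
$$h=\exp\Big(-\frac{2a(a-S)}V\Big),\qquad V=v_1x+v_2y.$$
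Then $h\ge1$ on $\{S\ge a\}$ and $h(m,n)=e^{-2t^2}$. By (7), it suffices to prove (6).

### Reduction to a polynomial inequality

Fix a point as in (6). Put $l=a/V$ and $\xi=(a-S)/V>0$. We have
$$qx/V=1-g_2(\xi-l),\qquad py/V=1+g_1(\xi-l).$$
Since $qx\ge a$, it follows that $g_1l+g_2\xi\le1$. Hence $\lambda:=1+\omega\xi$ satisfies $\lambda\le3/2$ and $l\lambda\le1/g_1\le3$.

Let $A_1=2lq(1+g_1\xi)$ and $A_2=2lp(1-g_2\xi)$. Then $A_1>A_2>0$, $A_1+A_2=2l\lambda$, and
$$\frac{h(x-1,y)}{h(x,y)}=e^{-A_1V/(V-v_1)},\qquad\frac{h(x,y-1)}{h(x,y)}=e^{A_2V/(V-v_2)}.$$
For some $v\in[v_2,v_1]$, chosen below, put $\mu_1=V/(V-v)$ and $\mu_2=V/(V-v_2)$. It suffices to show $x(1-e^{-\mu_1A_1})\ge y(e^{\mu_2A_2}-1)$. Taking logarithms, this says
$$E:=\log\frac{xA_1}{yA_2}+\log\frac{\mu_1}{\mu_2}-\frac{\mu_1A_1+\mu_2A_2}2+s(\mu_1A_1)-s(\mu_2A_2)\ge0.$$

For the first term,
$$\log\frac{xA_1}{yA_2}=\int_{\xi-l}^{\xi}\frac{d\zeta}{1-\omega\zeta-G\zeta^2}\ge l\lambda-\frac{\omega l^2}2+Gl\Big(\xi^2-\xi l+\frac{l^2}3\Big).$$
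By convexity and (8),
$$s(\mu_1A_1)-s(\mu_2A_2)\ge s(A_1)-s(A_2)\ge\frac{l^2}6\big(\varepsilon+(v_1+v_2)\xi\big)\Big(\lambda-\frac{l^2\lambda^3}{30}\Big).$$
The last factor equals $1-l^2/30+\omega\xi B$, where $B=1-l^2(1+\lambda+\lambda^2)/30\ge0$. Therefore
$$E\ge Gl\Big(\xi^2-\xi l+\frac{l^2}3\Big)+\chi l^2\xi-\frac{\varepsilon l^4}{180}+\log\frac{\mu_1}{\mu_2}-L,\tag{9}$$
where
$$\chi=\Big(1-\frac{l^2}{30}\Big)\frac{3-\varepsilon^2}{36}+\frac{\varepsilon^2B}{18},\qquad L=\frac{(\mu_1-1)A_1+(\mu_2-1)A_2}2.$$
We will eliminate $\xi$ by completing the square:
$$G\Big(\xi^2-\xi l+\frac{l^2}3\Big)+Xl\xi\ge Q(X)l^2,\qquad Q(X):=\frac G{12}+\frac X2-\frac{X^2}{4G}.$$

### The range $l\le3/2$

Here $B\ge0.64$, so $\chi\ge0.077$. Choose $v=v_2+g$ with $g=4pq\omega$. By (5),
$$\frac va\le\frac{\sqrt p\,(6-13p+8p^2)}{25.02}\le\frac1{15}.$$
Indeed, on $[0,1/2]$ the numerator is largest at $p=(39-\sqrt{561})/80$, where it is below $1.665$.

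Thus $\mu_1\le10/9$. Also $\mu_1-1=\mu_1vl/a$ and $\log(\mu_1/\mu_2)\ge gl/a$. Put $W=qv+pv_2\le v$. Since $v_1\le1/3$,
$$L\le\frac{\mu_1l^2}a\Big(W+\frac{v\xi}3\Big)\le\frac{Wl^2}a+0.005\,l^3+0.025\,l^2\xi.$$
So (9) yields
$$\frac El\ge C(\varepsilon)l^2-\frac Wal+\frac ga,\qquad C(\varepsilon)=Q(0.052)-\frac\varepsilon{120}-0.005.$$
This quadratic is nonnegative provided that
$$C(\varepsilon)\ge\frac{W^2}{4ag}=\frac{T^2}{48r},\qquad T=1+\frac2{1+\varepsilon}+2\varepsilon(1+\varepsilon).\tag{10}$$

The function $C$ is decreasing, and $0\le T'\le T$ on $[0,1]$. For $\varepsilon\le0.3$ we get $T^2/(48r)\le T(0.3)^2/312<0.0353$.

For $\varepsilon\ge0.3$, (5) gives $T^2/(48r)\le T^2q\sqrt p/(400.32\,\varepsilon)$. This bound is decreasing, because its logarithmic derivative is at most $2-\frac1{\varepsilon(1+\varepsilon)}-\frac1{2(1-\varepsilon)}\le0$. Evaluation at the endpoints now proves (10):

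| range of $\varepsilon$ | upper bound for $T^2/(48r)$ | lower bound for $C$ |
|---|---|---|
| $[0,\,0.35]$ | 0.0353 | 0.0358 |
| $[0.35,\,0.5]$ | 0.0323 | 0.0343 |
| $[0.5,\,1]$ | 0.0276 | 0.0281 |

### The range $l>3/2$

Choose $v=v_2$. Then $L=\nu l^2(1+\omega\xi)$ with $\nu=\mu_2v_2/a$. We have $v_2/a\le\sqrt p(2-p)/25.02$ and $\mu_2\le(1-3v_2/a)^{-1}$. Hence $\nu\le0.049$ always, and $\nu\le0.04$ when $\varepsilon\ge1/2$.

If $\varepsilon\le1/2$, then $l\le2.4$, $G\ge35/144$ and $\chi-\nu\omega\ge0.053$. By (9),
$$E/l^3\ge Q(0.053)-\frac{1.2}{180}-\frac{0.049}{1.5}>0.004.$$

If $\varepsilon\ge1/2$, then $G\ge2/9$ and $\chi-\nu\omega\ge X:=(1-l^2/30)/18-0.04/3$. By (9),
$$E/l^3\ge\frac1{54}+\frac X2-\frac{9X^2}8-\frac l{180}-\frac{0.04}l.$$
The right side is concave on $[3/2,3]$. It exceeds $0.0009$ at $l=3/2$ and $0.0005$ at $l=3$.

This proves (6), and hence Theorem 1 for $r\ge6.5$.

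## 5. The case $r<6.5$

Now (5) forces $\varepsilon<0.3$. Hence
$$q<0.65,\quad c<13/7,\quad m\ge109,\quad N\ge310,\quad k>7.5,\quad b>11.79,\quad\sqrt{np}>8.38.$$

We use a tilted, real-parameter form of the reflection principle. It gives the desired bound up to a factor $1+O(1/N)$. We then remove that factor by using the overshoot $y_x-\lfloor y_x\rfloor$, which cannot vanish in every column because $c$ is not an integer.

Put
$$\theta=0.4(c-1)+\varepsilon bd/4,\qquad b'=b+\theta.$$
For $x\ge k$ and real $y\ge0$, define, through the gamma function,
$$H(x,y)=\binom{x-k+y+b'}{x-k}\Big/\binom{x+y}x.$$
Set $H=0$ for $x<k$. With $z=x-k$, $j=x+y$ and $J=z+y+b'$,
$$\frac{H(x-1,y)}{H(x,y)}=\frac{zj}{xJ}\quad(z\ge1),\qquad\frac{H(x,y-1)}{H(x,y)}=\frac{(y+b')j}{yJ}\quad(y\ge1).\tag{11}$$
Thus $h=H/H(m,y_m)$ satisfies (6).

With $\psi$ the digamma function,
$$I_x(y):=-\partial_y\log H=\int_0^k\psi'(y+1+\zeta)\,d\zeta+\int_0^{b'-k}\big[\psi'(y+k+1+\zeta)-\psi'(y+x+1+\zeta)\big]d\zeta.\tag{12}$$
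Both terms are completely monotone in $y$.

### 5.1 The boundary values

**Lemma 5.** *For every integer $x\in[k,m]$, $h(x,y_x)\ge1$.*

*Proof.* It suffices to show $H(x,y_x)\le H(x-1,y_{x-1})$ for $k+1\le x\le m$. Put
$$y=y_x=cz,\qquad\eta=\frac{c-1}{2c},\qquad Y=c(z-\eta),\qquad\beta=b'/c,$$
and
$$2\varphi_1=\log\frac{H(x,y)}{H(x-1,y)},\qquad2\varphi_2=\log\frac{H(x-1,Y-1)}{H(x-1,Y)}.$$
The intervals $[y-c,y]$ and $[Y-1,Y]$ have the same midpoint. Since $I_{x-1}$ is convex, $\int_{y-c}^yI_{x-1}\ge2c\varphi_2$. So it suffices to prove $\varphi_1\le c\varphi_2$.

Using (11) and $4\sinh^2(\frac12\log\frac AB)=(A-B)^2/(AB)$, we find
$$\Xi:=\frac{\sinh^2\varphi_1}{c^2\sinh^2\varphi_2}=\frac{z+\beta-\eta}x\,R(\beta),$$
where
$$R(\beta)=\Big(1-\frac\eta z\Big)\Big(1-\frac1{2z+2pk}\Big)\Big(1-\frac1{2z+2q\beta}\Big)\Big(\frac{kz+\beta x}{k(z-\eta)+\beta(x-1)}\Big)^2.$$
At $\beta=k$, the two middle factors have product at most $(1-\frac1{2z+k})^2$, by concavity of $\log(1-1/w)$. Hence
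$$R(k)\le\Big(1-\frac\eta z\Big)\Big(1-\frac\eta{2z+k-1}\Big)^{-2}\le1.$$

For $\beta\ge k$, write $w=2z+2q\beta\ge\max(2qx,x+1)$. Then
$$(\log R)'\le\frac{2q}{w(w-1)}+\frac{2z}{k(x+z)(x+z-2)}\le\frac1{x^2}+\frac1{2k(x-1)}\le\frac1{5x}.$$
Here we used $(x+z)(x+z-2)-4z(x-1)=k^2-2k\ge0$ and $x-1\ge k>7.5$.

Our choice has $\beta-k=0.8\eta+\varepsilon kd/4$. Since $d\le k/x$,
$$\log\Xi\le\frac{1.2(\beta-k)-\eta}x\le\frac{0.3\,\varepsilon k^2}{x^2}.$$

On the other hand,
$$2\varphi_1=\log\frac xz+\log\frac Jj\ge\frac kx+\frac r{z+cx}\ge\frac{2qk}x.$$
The function $s(A)-s(A/c)$ is increasing, and $q^2(1-c^{-2})=\varepsilon$. Applying (8) at $A=2qk/x\le1.3$ gives
$$\log\frac{\sinh\varphi_1}{c\sinh(\varphi_1/c)}=s(2\varphi_1)-s(2\varphi_1/c)\ge\frac{0.16\,\varepsilon k^2}{x^2}\ge\frac12\log\Xi.$$
Thus $\sinh\varphi_2\ge\sinh(\varphi_1/c)$. ∎

### 5.2 The value at the endpoint

Put $\delta=t^2e^{-0.6t^2}/N$, so that $\delta<0.002$.

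**Lemma 6.** *Either $h(m,n)\le e^{-2t^2}$, or*
$$d\le0.19,\qquad qd\le0.11,\qquad h(m,n)\le e^{-2t^2+2.1\delta}.\tag{13}$$

*Proof.* Let $\mathcal F=-\log h(m,n)=\int_{n-b}^nI_m$. By (12) and Jensen's inequality,
$$I_m''(n-b/2)\ge k\psi'''(n+1)\ge\frac{2k}{(n+1)^3}.$$
Since $I_m''$ is convex, the mean of $I_m$ over $[n-b,n]$ exceeds its mean over the concentric unit interval by at least $I_m''(n-b/2)(b^2-1)/24$.

By (11), the latter mean is $2\operatorname{artanh}(\Delta/\Sigma)$, where
$$Y=n-\frac{b-1}2,\qquad\Delta=kY+mb',\qquad\Sigma=2(Y+b')(m+Y)-\Delta.$$
Expanding gives the identity
$$k\Sigma-(N+1)\Delta=(1-d)m\Big[\frac{r(b-1)}2-\theta(N+1-b)\Big].$$
We have $\Delta\ge2mb(1-d/4)$ and $\theta N=rb(1/4+0.4/t^2)$. As $r<6.5$, it follows that $\Delta/\Sigma\ge k/(N+\sigma)$, where
$$\sigma=1+1.625\Big(1-\frac{3d}4\Big)\max(U,0),\qquad U=1-(1-qd)\Big(\frac12+\frac{0.8}{t^2}\Big).$$
Since $U\le(1+qd)/2$, we have $\sigma\le1.8125$. Therefore
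$$\mathcal F\ge\frac{2kb}{N+\sigma}+\frac{2bk^3}{3(N+\sigma)^3}+\frac{kb(b^2-1)}{12(n+1)^3}\ge2t^2-\frac{\kappa t^2}N,$$
with
$$\kappa=2\sigma-\Lambda t^2,\qquad\Lambda=0.978\Big(\frac2{3c}+\frac1{12pq^2}\Big)\ge0.9.$$
The first alternative holds if $\kappa\le0$. We now bound $\kappa$, using $d=t/\sqrt{np}$.

If $t^2\le1.2$, then $d<0.131$, $qd<0.086$ and $U<0$. So $\kappa\le2-0.9t^2$.

If $t^2>1.2$, then $(1-1/c)^2(c+1)=r^2/(nt^2)<0.176$. This forces $c<1.38$, and hence $q<0.58$, $np>84.4$ and $\Lambda>1.04$. In particular $\kappa<0$ for $t^2\ge3.5$.

For $1.2<t^2<3.5$ we have $qd\le0.0632\,t$, so $U\le0.59-0.8/t^2$. Thus
$$\kappa\le\max(2,\ 3.92-2.6/t^2)-1.04t^2.$$
This is negative when $t^2\ge3$. When $t^2<3$, we have $d\le0.19$ and $qd\le0.11$. Using $1/t^2\ge1-t^2/4$, in all remaining cases
$$\kappa\le\max(2-0.9t^2,\ 1.32-0.39t^2)\le2.1e^{-0.6t^2}.$$
For the last step, the maxima of $(2-0.9u)e^{0.6u}$ and $(1.32-0.39u)e^{0.6u}$ are below $2.1$ and $1.83$ respectively. ∎

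### 5.3 The overshoot

Write $h_x=h(x,\lfloor y_x\rfloor)$. By Lemma 5 and (12), $h_x\ge1$. So (7) finishes the proof in the first alternative of Lemma 6. Assume (13) from now on.

**Lemma 7.** $\sum_x\pi_x\log h_x\ge2.3\,\delta\,e^{-2t^2}$.

*Proof.* Choose $M=\lfloor2m/5\rfloor$ consecutive integers $x$ with $0.3\le x/m-d/2\le0.7$. For each of them put
$$o_x=y_x-\lfloor y_x\rfloor,\qquad Y=\lfloor y_x\rfloor+1,\qquad j=x+Y.$$

*Step 1: the gain in one column.* We have $bx+kY-2aj=rS(x,Y)\ge0$. Use Lemma 5, convexity of $\log H$ in $y$, (11), and the inequality $\log(A/B)\ge2(A-B)/(A+B)$ for $A\ge B$. They give
$$\log h_x\ge o_x\log\frac{(Y+b')j}{Y(j+b'-k)}\ge o_x\log\frac{(Y+b)j}{Y(j+r)}\ge\frac{2a\,o_x}{Y+qb}.\tag{14}$$

*Step 2: a ballot bound.* Condition on the path passing through $(x,Y)$. The preceding point is $(x,Y-1)$ with probability $Y/j$. Independently, the remaining $N-j$ increments of $S$ are exchangeable. Each is at least $-p$, and their sum is $-S(x,Y)\le-p(b-1)$.

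We apply the usual cycle-lemma argument. Extend the increments periodically. The maximum of the present and future partial sums falls by $S(x,Y)$ in each period. It falls only when leaving an index whose partial sum is never exceeded later, and then by at most $p$. So at least $b-1$ cyclic shifts have no positive partial sum. Since $S(x,Y)<a$,
$$\pi_x\ge\frac{\binom mx\binom nY}{\binom Nj}\cdot\frac Yj\cdot\frac{b-1}{N-j}.\tag{15}$$

*Step 3: the point probability.* Put $w_1=x/m$, $w_2=Y/n$ and $w_3=j/N=pw_1+qw_2$. Let $f(w)=w\log w+(1-w)\log(1-w)$. Each of $x,m-x,Y,n-Y$ is at least 22. Stirling's bounds and $w(1-w)\le1/4$ give
$$\frac{\binom mx\binom nY}{\binom Nj\,w_3(1-w_3)}\ge\frac{0.98\cdot8}{\sqrt{2\pi np}}\exp\big(-Npq(w_1-w_2)^2f[w_1,w_2,w_3]\big),$$
where brackets denote the divided difference.

Here $0\le w_1-w_2\le d\le0.19$, $|w_1+w_2-1|\le0.405$ and $|2w_3-1|\le0.462$. The function $f''(w)=4/(1-(2w-1)^2)$ is convex. So the Hermite–Genocchi formula gives
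$$f[w_1,w_2,w_3]\le\frac16\sum_if''(w_i)\le\frac23\Big(\frac1{1-0.595^2}+\frac1{1-0.215^2}+\frac1{1-0.462^2}\Big)<2.6.$$
The exponential factor is therefore at least $e^{-2.6t^2}$.

*Step 4: the total overshoot.* The sequence $o_x$ is a rotation modulo 1 by $c-1\in[1/m,6/7]$. Reversing its order if necessary, it is a rotation by some $\alpha\in[1/m,1/2]$.

Split it into maximal increasing runs, and let the last run have length $\ell$. Every other run is an arithmetic progression whose final term is at least $1-\alpha$. Hence
$$\sum o_x\ge\frac{(M-\ell)(1-\alpha)+\alpha\ell(\ell-1)}2\ge\frac{M(M-1)}{2m}\ge0.08m-0.52\ge0.075m.$$
The second inequality is linear in $\alpha$. It holds at $\alpha=1/m$ and at $\alpha=1/2$ because $2M\le m$.

*Step 5: assembly.* We have $(b-1)/b\ge0.915$, $Y/(Y+qb)\ge0.205/0.315>0.65$ and $abm/N=npt^2$. Multiplying (14) by (15) and summing,
$$\sum\pi_x\log h_x\ge0.98\cdot\frac{16}{\sqrt{2\pi}}\cdot0.915\cdot0.65\cdot0.075\,\sqrt{np}\;\frac{t^2}Ne^{-2.6t^2}\ge2.3\,\delta\,e^{-2t^2}.\qquad∎$$

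By (7), (13), Lemma 7 and $\delta<0.002$,
$$\mathbb P(D^+\ge d)\le h(m,n)-\sum\pi_x\log h_x\le e^{-2t^2}\big(e^{2.1\delta}-2.3\delta\big)\le e^{-2t^2}.$$
This completes the proof of Theorem 1. ∎

## 6. Proof of Corollary 2

For $m=n$, use (2). For $m<n$, (1) is stronger than the claim and holds except at $(1,2)$, $(1,3)$ and $(2,3)$. For these pairs, the attainable values of $d$ at which the claimed bound is below 1 are as follows.

| $(m,n)$ | $d$ | $\mathbb P(D\ge d)$ | claimed bound |
|---|---|---|---|
| $(1,2)$ | $1$ | $2/3$ | $2e^{-1}>0.73$ |
| $(1,3)$ | $1$ | $1/2$ | $2e^{-6/5}>0.60$ |
| $(2,3)$ | $2/3$ | $3/5$ | $2e^{-8/9}>0.82$ |
| $(2,3)$ | $1$ | $1/5$ | $2e^{-2}>0.27$ |

For a finite population, order its members, breaking ties arbitrarily. The indicator of the sample is uniform on the slice, and $\sup|F_m-F|\le(n/N)D$ with $n=N-m$. The first assertion then gives the exponent
$$\frac{2\lambda^2N^2}{n(N+1)}\ge\frac{2\lambda^2(N-1)}{N-m}.\qquad∎$$
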